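\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcounter{cs}
\newcommand{\case}[1]{\medskip\noindent\refstepcounter{cs}{\large\bf Case \thecs:} #1\par\smallskip}

\begin{document}

\title{Weichsel's conjecture on the distance-regular subgraphs of a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weichsel conjectured in 1992 that the only distance-regular subgraphs of a hypercube are the even cycles, the hypercubes and the doubled Odd graphs. We prove this for induced subgraphs. For arbitrary subgraphs we prove it with one possible exception, the Foster graph. The proof combines an eigenvalue bound for distance-regular graphs of large girth with an entropy bound for subgraphs of a hypercube.
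\end{abstract}

\section{Introduction}

This paper is devoted to the conjecture of Weichsel \cite{W} that every distance-regular subgraph of a hypercube is an even cycle, a hypercube or a doubled Odd graph. We prove the following.

\begin{theorem}\label{main}
Let $G$ be a distance-regular graph of valency at least $3$ which is a subgraph, not necessarily induced, of a hypercube. If $G$ is not the Foster graph, then $G$ is a hypercube or a doubled Odd graph. The Foster graph is not an induced subgraph of any hypercube.
\end{theorem}

\noindent Valency $2$ gives only the even cycles. The conjecture is therefore true for induced subgraphs, and it is true for arbitrary subgraphs of every valency other than $3$. We fall short at exactly one point: we have not decided whether the Foster graph, a cubic graph on $90$ vertices, has a non-induced embedding.

Weichsel \cite{W} proved the conjecture for girth $4$, and also for isometric subgraphs. Koolen \cite{K} proved it for girth $6$, and showed that a counterexample of girth $8$ has valency at most $12$. We know of no further progress. For isometric subgraphs, valency at least $3$ and girth at least $8$ are incompatible even without distance-regularity \cite{M}. This fails for general subgraphs, since the $7$-cube contains an edge-transitive cubic graph of girth $10$ \cite{BDT}.

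Section 2 fixes notation and states the known results that we use. The two inequalities on which the argument rests are proved in Section 3. They are combined in Section 4 to prove the theorem. Section 5 records two consequences and returns to the Foster graph.

\section{Distance-regular graphs}

Graphs are finite and simple, and our general reference is \cite{BCN}. Let $G$ be connected, with $n$ vertices, distance function $d$ and diameter $D$. It is {\em distance-regular} if, whenever $d(v,w)=i$, the numbers $c_i$ and $b_i$ of neighbors of $w$ at distance $i-1$ and $i+1$ from $v$ depend only on $i$. The valency is $k=b_0$, and we put $q=k-1$. The $c_i$ are nondecreasing, and the number $k_i$ of vertices at distance $i$ from a vertex satisfies $k_{i+1}=k_ib_i/c_{i+1}$.

Suppose that $G$ is bipartite. Then $b_i+c_i=k$, and the $k_i$ of even index, like those of odd index, add up to $n/2$. The girth is $2s$, where $s$ is the least index with $c_s\ge2$. Every path of length at most $s$ is a shortest path, and
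\begin{equation}\label{moore}
n\ge 2(1+q+\dots+q^{s-1}).
\end{equation}
The eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$ of $G$ are those of the tridiagonal matrix with rows $(c_i,0,b_i)$, $0\le i\le D$. For each eigenvalue $\theta$ there are unit vectors $\hat v$, one for each vertex, such that
\[
\langle\hat v,\hat w\rangle=u_{d(v,w)},\qquad \sum_{w\sim v}\hat w=\theta\hat v ,
\]
where $u_0=1$, $u_1=\theta/k$ and $c_iu_{i-1}+b_iu_{i+1}=\theta u_i$ (see \cite[Sections 4.1 and 4.4]{BCN}).

The intersection numbers have been classified for valency $3$ in \cite{BBS} and for valency $4$ in \cite{BK}. The cubic distance-regular graphs of girth $6$ with $c_3=2$ are the Pappus and Desargues graphs. The bipartite distance-regular graphs with $k\in\{3,4\}$ and girth at least $8$ are as follows.

\begin{center}
\begin{tabular}{lccccl}
Name & $k$ & $n$ & $s$ & $D$ & Eigenvalues\\ \hline
Tutte's 8-cage & 3 & 30 & 4 & 4 & $\pm3,\pm2,0$\\
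Foster graph & 3 & 90 & 5 & 8 & $\pm3,\pm\sqrt6,\pm2,\pm1,0$\\
Tutte's 12-cage & 3 & 126 & 6 & 6 & $\pm3,\pm\sqrt6,\pm\sqrt2,0$\\
Incidence graph of a $GQ(3,3)$ & 4 & 80 & 4 & 4 & $\pm4,\pm\sqrt6,0$\\
Incidence graph of a $GH(3,3)$ & 4 & 728 & 6 & 6 & $\pm4,\pm3,\pm\sqrt3,0$
\end{tabular}
\end{center}

The hypercube $Q_N$ has vertex set $\{0,1\}^N$. The {\em direction} of an edge is the coordinate in which its ends differ, and $v+a$ denotes the neighbor of $v$ in direction $a$. The {\em weight} of a vertex is its number of ones. The {\em doubled Odd graph} of valency $k$ is the inclusion graph of the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set. It has $c_i=\lceil i/2\rceil$, and for $k=3$ it is the Desargues graph.

We need two results from extremal combinatorics.

\begin{itemize}
\item[(A)] (Alon, Hoory and Linial; see the proof of the main theorem of \cite{AHL}.) Suppose a graph has $x$ vertices, degrees $d_v\ge2$ and average degree $\bar d$. Put $\Lambda=\prod_v(d_v-1)^{d_v/(x\bar d)}$. Then $\Lambda\ge\bar d-1$, and there are at least $x\bar d\Lambda^{j-1}$ non-backtracking walks of length $j$. If the girth is at least $2s$, then $x\ge2(1+\Lambda+\dots+\Lambda^{s-1})$.
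\item[(B)] (Kleitman \cite{Kl}.) For $r\ge7$, a subset of $Q_r$ of diameter at most $6$ has at most $\sum_{i\le3}\binom ri$ elements.
\end{itemize}

\section{Eigenvalues and cuts of distance-regular graphs}

We first show that large girth keeps $\theta_1$ away from $k$. Define polynomials by $P_0=1$, $P_1=t$ and $P_{j+1}=tP_j-P_{j-1}$. Thus $P_3=t^3-2t$ and $P_4=t^4-3t^2+1$. Each $P_j$ is increasing to the right of its largest zero, $2\cos\frac{\pi}{j+1}$.

\begin{proposition}\label{eig}
Let $G$ be a bipartite distance-regular graph of valency $k\ge3$ and girth $2s$. Every eigenvalue $\theta\ne\pm k$ satisfies
\[
(c_s-1)\,P_{s-1}(\theta/\sqrt q)^2\le b_s(q-1)\,q^{\lceil s/2\rceil-2}.
\]
In particular,
\begin{equation}\label{weak}
P_{s-1}(\theta/\sqrt q)\le (q-1)\,q^{\lceil s/2\rceil/2-1}.
\end{equation}
\end{proposition}

For $s=2$, inequality (\ref{weak}) is Terwilliger's bound $\theta\le k-2$ (see \cite[Section 4.4]{BCN}). The use of an isometric tree to produce many independent vectors goes back to his multiplicity bound \cite{T}.

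\medskip

\pf For $1\le i\le s$ put $\phi_i=ku_{i-1}-\theta u_i$, and put $\phi_0=0$. Then $\phi_1=q(1-u_2)=(k^2-\theta^2)/k>0$, and $\phi_{i-1}+q\phi_{i+1}=\theta\phi_i$ for $1\le i<s$. Hence
\begin{equation}\label{phi}
\phi_s=(1-u_2)\,q^{(3-s)/2}P_{s-1}(\theta/\sqrt q).
\end{equation}
If $s=D$, then $c_s=k$ and $\phi_s=0$, so we are done. Assume $s<D$. Then $\phi_s=b_s(u_{s-1}-u_{s+1})$.

Put $r=\lfloor s/2\rfloor-1$ and fix a path $z,v_0,v_1,\dots,v_{s-1-r}$. It can be extended by $r$ further edges in $q^r$ ways. The resulting endpoints $y$ are distinct and have $d(z,y)=s$. Call the $q$ neighbors of $y$ which are not on its path the {\em children} of $y$. Let $C_y$ be the set of $c_s-1$ children at distance $s-1$ from $z$, and $B_y$ the set of $b_s$ children at distance $s+1$. Define
\[
\eta_y=\frac1{c_s-1}\sum_{w\in C_y}\hat w-\frac1{b_s}\sum_{w\in B_y}\hat w,
\qquad
\xi=\hat z-\frac1q\sum_{w\sim v_0,\ w\ne v_1}\hat w .
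\]
Each of these is a combination of vertices at mutual distance $2$, with coefficients adding up to zero. Therefore
\[
\|\eta_y\|^2=\frac{q(1-u_2)}{(c_s-1)b_s},\qquad \|\xi\|^2=\frac{(q-1)(1-u_2)}q .
\]

If a vertex $v$ is equidistant from the children of $y$, then $\hat v\perp\eta_y$. For $y'\ne y$, a child of $y'$ is joined to all children of $y$ by paths of the same length, which is at most $2r+2\le s$. So the $\eta_y$ are pairwise orthogonal. In the same way $\hat v_0$ and $\hat v_1$ are orthogonal to $\eta_y$. Since $\xi=\hat z-(\theta\hat v_0-\hat v_1)/q$, we obtain
\[
\langle\xi,\eta_y\rangle=u_{s-1}-u_{s+1}=\phi_s/b_s .
\]
Bessel's inequality now gives $q^r(c_s-1)\phi_s^2\le b_s(q-1)(1-u_2)^2$. Substituting (\ref{phi}) proves the first claim. The second follows because $c_s\ge2$ and $b_s\le q-1$. \eop

\begin{corollary}\label{cor}
Suppose that $t\ge q^{1/4}+q^{-1/4}$, $P_3(t)>q-1$ and $P_4(t)>(q-1)\sqrt q$. If $s\ge4$, then $\theta_1<t\sqrt q$.
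\end{corollary}

\pf Write $t=\rho+\rho^{-1}$ with $\rho\ge q^{1/4}$. Then $P_j(t)=\rho^j+\rho^{j-2}+\dots+\rho^{-j}$, so $P_{j+2}(t)\ge\sqrt q\,P_j(t)$. Thus $P_{s-1}(t)$ exceeds the right side of (\ref{weak}) for every $s\ge4$. \eop

We now turn to the restrictions imposed by the hypercube. For the rest of this section $G$ is any connected $k$-regular graph. A {\em matching cut} is a nonempty set $X$ of at most $n/2$ vertices such that no two edges leaving $X$ have a common end. We write $x=|X|$, and $e$ for the number of edges leaving $X$. Let $A$ be the adjacency matrix, $L=kI-A$, and $f$ the indicator function of $X$. For each eigenvalue $\lambda>0$ of $L$, let $\omega_\lambda$ be the squared norm of the projection of $f$ on its eigenspace.

\begin{lemma}\label{mom}
For every matching cut,
\[
\sum\omega_\lambda=\frac{x(n-x)}n,\quad \sum\lambda\omega_\lambda=e,\quad
\sum\lambda^2\omega_\lambda=2e,\quad \sum\lambda^3\omega_\lambda\le(2k+2)e .
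\]
\end{lemma}

\pf The first two sums are $\|f\|^2-x^2/n$ and $\langle f,Lf\rangle$. The function $g=Lf$ equals $1$ at the inner ends of the edges leaving $X$, equals $-1$ at their outer ends, and vanishes elsewhere. This gives the third sum. The fourth is the sum of $(g(v)-g(w))^2$ over all edges $vw$. Each edge leaving $X$ contributes $4$. At most $2qe$ other edges contribute, and each of them contributes $1$. \eop

Let $G$ be a subgraph of $Q_N$. We always discard the coordinates which are constant on $G$, and complement others if necessary, so that $X_i=\{v\in G:v_i=1\}$ has size $x_i\le n/2$. Each $X_i$ is then a matching cut, left by the $e_i$ edges of direction $i$, and
\begin{equation}\label{sum}
e_1+\dots+e_N=nk/2 .
\end{equation}
For $0<p\le\frac12$ put
\[
h(p)=\frac{-p\ln p-(1-p)\ln(1-p)}p=1-\ln p-\sum_{j\ge1}\frac{p^j}{j(j+1)} .
\]
This function is decreasing and convex. The function $h(p)/(1-p)$ is decreasing as well, since it equals $\sum_{j\ge1}(p^{j-1}+(1-p)^{j-1})/j$. Finally, put $F(\theta)=\theta^5-17\theta^3+56\theta$.

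\begin{proposition}\label{ent}
Let $G$ be a connected $k$-regular subgraph of a hypercube with $\theta_1\le\tau<k$. Put $\delta=k-\tau$ and $\gamma=2k\delta/(2k-2+\delta)$. Then $\delta\le2$, and
\[
n\le\exp\big(k\,h(p_0)/2\big)
\]
for every $p_0>0$ satisfying one of the following conditions.
\begin{itemize}
\item[(a)] $p_0\le1-1/\gamma$.
\item[(b)] $k=5$, $\tau\ge4$, $p_0\le\dfrac{324-F(\tau)}{1280-F(\tau)}$, and
\[
h(0.2)\le h(p_0)\min\{0.56+2.2p_0,\ 0.8\gamma\}.
\]
\end{itemize}
\end{proposition}

\pf Take a matching cut and put $p=x/n$ and $\epsilon=e/x\le1$. All positive eigenvalues of $L$ lie in $[\delta,2k]$. So Lemma \ref{mom} gives $2e\ge\delta e$. Applied to $\sum(\lambda-\delta)(2k-\lambda)\omega_\lambda\ge0$, it also gives
\begin{equation}\label{exp}
\epsilon\ge\gamma(1-p).
\end{equation}
The entropy of a uniformly random vertex is at most the sum of the entropies of its coordinates. Thus $\ln n\le\sum_ip_ih(p_i)$, while $\sum_ip_i\epsilon_i=k/2$ by (\ref{sum}). It therefore suffices to show that $h(p)\le h(p_0)\epsilon$ for every matching cut.

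Assume (a), and put $p^*=1-1/\gamma$. By (\ref{exp}) we have $p\ge p^*$, and
\[
\frac{h(p)}\epsilon\le\frac{h(p)}{\gamma(1-p)}\le h(p^*)\le h(p_0).
\]

Assume (b). If $p\ge0.2$, then similarly $h(p)/\epsilon\le h(0.2)/(0.8\gamma)\le h(p_0)$. Suppose $p\le0.2$. In a $5$-regular graph the matrix $F(A)$ counts non-backtracking walks of length $5$. We have $F(5)=1280$, and the maximum of $F$ on $[-5,\tau]$ is $F(\tau)\ge160$. The graph induced on $X$ has average degree $5-\epsilon$, so (A) gives
\[
1280p+(1-p)F(\tau)\ge\frac{\langle f,F(A)f\rangle}x\ge(5-\epsilon)(4-\epsilon)^4\ge324+513(1-\epsilon).
\]
Hence $(1280-F(\tau))(p-p_0)\ge513(1-\epsilon)$. It follows that $p\ge p_0$ and $\epsilon\ge1-2.2(p-p_0)$. The convex function $h(p)-h(p_0)(1-2.2(p-p_0))$ is nonpositive at $p_0$ and at $0.2$, and therefore between them. \eop

\section{Proof of Theorem}

Let $G$ be a distance-regular subgraph of $Q_N$ with valency $k\ge3$ and girth $2s$. We divide the argument into cases. The conclusions of the first two are due to Weichsel \cite{W} and Koolen \cite{K}. We include proofs to make clear that $G$ need not be induced. Write $S(v)$ for the set of directions of the edges of $G$ at $v$.

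\case{$s=2$.}

Two vertices of $Q_N$ have at most two common neighbors. So every square of $Q_N$ which contains two consecutive edges of $G$ lies in $G$. Adjacent vertices thus have the same set $S(v)$, and $G$ is a subcube. \eop

\case{$s=3$.}

The directions around a hexagon of $Q_N$ read $abcabc$ or $abacbc$. Let $y=v+a$ and $z=v+b$ be neighbors of $v$ in $G$. As $G$ has no quadrangle, we cannot have both $b\in S(y)$ and $a\in S(z)$. So at most one of the $2q$ extensions of a path of length $2$ repeats a direction. Consequently at most a quarter of the paths of length $3$ repeat a direction.

Suppose $c_3\ge3$. Opposite vertices of a hexagon $abcabc$ are joined by paths reading $abc$ and $cba$. A third path would have to begin and end with $b$, which is impossible. So every hexagon reads $abacbc$, and two of its six paths of length $3$ repeat a direction. All paths of length $3$ lie in equally many hexagons, so a third of them repeat a direction. This is a contradiction. Hence $c_3=2$, and every path of length $3$ lies in a unique hexagon.

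For $k=3$ we need only exclude the Pappus graph, which has $n=18$ and $\theta_1=\sqrt3$. Each $X_i$ contains a cycle, so $x_i\ge6$, and Lemma \ref{mom} gives $e_i\ge4(3-\sqrt3)>5$. By (\ref{sum}) we get $N\le4$, which is too small.

Let $k\ge4$, and take $y,v,z$ as above with $a\notin S(z)$. The hexagons through $y,v,z$ match $S(y)\setminus\{a\}$ with $S(z)\setminus\{b\}$. A hexagon has only three directions, so every direction other than $b$ is matched with itself. This shows:

\begin{itemize}
\item[$(*)$] $S(y)\setminus S(z)=\{a\}$, and if $b\in S(y)$ then $b$ is matched with the unique element of $S(z)\setminus S(y)$.
\end{itemize}

The $k$ sets $S(y)$, $y\sim v$, therefore meet pairwise in exactly $k-1$ elements. Such sets either share $k-1$ elements or lie in a common $(k+1)$-set. In the second case, $(*)$ says that in every pair of neighbors of $v$, one omits from this $(k+1)$-set the direction joining $v$ to the other. Each neighbor omits only one element, so $\binom k2\le k$, which is false. Thus the sets share a $(k-1)$-set $K(v)$.

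Fix $z$, and for $b\in S(z)$ define $\pi(b)$ by $S(z)=K(z+b)\cup\{\pi(b)\}$. Suppose $\pi(b)=c\ne b$. Put $v=z+b$, and let $y=v+a$ be another neighbor of $v$. Then $b\in S(y)$, so $a\notin S(z)$. By $(*)$, the hexagon starting $z,v,y,y+b$ reads $babcac$. Read backwards it is $cacbab$, so $(*)$ also gives $\pi(c)=b$. Hence $\pi$ is a permutation, and the sets $K(v)$, $v\sim z$, are distinct.

Map one bipartition class of $G$ by $S$ and the other by $K$. This is a homomorphism into the inclusion graph of $(k-1)$-sets and $k$-sets, and it is injective on every neighborhood. It therefore maps hexagons to hexagons. In a hexagon of the inclusion graph, each of the three $k$-sets lies in the union of the other two. It follows that the $(2k-1)$-set $\bigcup_{y\sim v}S(y)$ is the same for vertices $v$ at distance $2$, and so for the whole class. Thus $G$ covers the doubled Odd graph of valency $k$.

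Finally, let $y,v,z$ be a path whose vertices are at distances $i+2,i+1,i$ from some vertex $o$. The hexagons through this path match the $c_i$ neighbors of $z$ closer to $o$ with neighbors of $y$ closer to $o$, other than $v$. So $c_{i+2}\ge c_i+1$, and $c_i\ge\lceil i/2\rceil$. Hence $G$ has no more vertices than the doubled Odd graph, and the covering is an isomorphism. \eop

From now on $s\ge4$, and in each case we derive a contradiction.

\case{$k\ge9$.}\label{big}

We apply Corollary \ref{cor} with $t=(q-1)/\sqrt q$. For $q=8$ we have $t^2=6.125$, $P_3(t)>10$ and $P_4(t)>20>7\sqrt8$, and the hypotheses hold. For $q\ge9$ we have $t^2>q-2\ge\sqrt q+4$. So $P_3(t)>2(q-4)>q-1$ and
\[
P_4(t)>(q-2)(q-5)>(q-1)(q-6)\ge(q-1)\sqrt q .
\]
Thus $\theta_1<k-2$, contrary to Proposition \ref{ent}. \eop

\case{$k\in\{4,6,7,8\}$.}

Each row below gives a number $\tau\ge\theta_1$ and the reason for this bound. An inequality for $P_{s-1}$ refers to its value at $\tau/\sqrt q$, and is to be compared with Proposition \ref{eig}. The upper bound on $n$ comes from Proposition \ref{ent}(a) with the stated $p_0$. The lower bound comes from (\ref{moore}), except that for $k=6$, $s=5$, $c_5\le4$ we use $n/2\ge k_1+k_3+k_5\ge6+150+3750/4$.

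\begin{center}
\begin{tabular}{clcllrr}
$k$ & Subcase & $\tau$ & Reason & $p_0$ & $n\le$ & $n\ge$\\ \hline
8 & all & 6.3 & Corollary \ref{cor} & 0.42 & 660 & 800\\
7 & $s=4$ & 5.2 & $P_3>5$ & 0.45 & 215 & 518\\
7 & $s\ge5$ & 5.6 & Corollary \ref{cor} & 0.31 & 1100 & 3110\\
6 & $s=4$ & 4.5 & $P_3>4$ & 0.36 & 235 & 312\\
6 & $s=5$, $c_5\ge5$ & 4.5 & $P_4>\sqrt5$ & 0.36 & 235 & 1562\\
6 & all others & 4.85 & Corollary \ref{cor} & 0.192 & 2100 & 2187\\
4 & $s=4$ & 2.5 & Section 2 & 0.375 & 35 & 80\\
4 & $s=6$ & 3 & Section 2 & 0.125 & 420 & 728
\end{tabular}
\end{center}

\noindent In every row the two bounds are incompatible. \eop

\case{$k=5$.}

Here $c_s\ne3$, because $k_s=5\cdot4^{s-1}/c_s$ is an integer. If $c_s=2$, then adding the $k_i$ of one parity gives $n\ge362$ for $s=4$ and $n\ge1450$ for $s=5$.

We claim that $n\ge3882$ when $s=5$, $c_5=2$ and $\theta_1>4$. Delete the row and column of index $6$ from the tridiagonal matrix of Section 2. By interlacing, one of the remaining blocks has spectral radius greater than $4$. The upper block maps the positive vector $((5+3i)2^{-i})_{0\le i\le5}$ to at most $4$ times itself. The lower block does the same to $(2^i)_{7\le i\le D}$, unless $c_7=2$ or $c_7=c_8=3$. So one of these two possibilities occurs. If $c_7=2$, then $n/2\ge5+80+640+1440$. If $c_7=c_8=3$, then the integrality of $k_7$ forces $c_6=2$, and $n/2\ge1+20+320+960+640$. This proves the claim.

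The next table is read like the previous one. Its first three rows use part (a) of Proposition \ref{ent}, and the others use part (b).

\begin{center}\small
\begin{tabular}{lcllrr}
Subcase & $\tau$ & Reason & $p_0$ & $n\le$ & $n\ge$\\ \hline
$s=4$, $c_4\ge4$ & 3.3 & $P_3>1$ & 0.42 & 60 & 170\\
$s=4$, $c_4=2$ & 3.8 & $P_3>3$ & 0.233 & 340 & 362\\
$s=5$, $c_5\ge4$ & 3.8 & $P_4>2$ & 0.233 & 340 & 682\\
$s=5$, $c_5=2$, $\theta_1\le4$ & 4 & assumed & 0.146 & 1240 & 1450\\
$s=5$, $c_5=2$, $\theta_1>4$ & 4.1 & $P_4>6$ & 0.1 & 3400 & 3882\\
$s=6$ & 4 & $P_5=6$ & 0.146 & 1240 & 2730\\
$s=7$ & 4.16 & $P_6>12$ & 0.067 & 9700 & 10922\\
$s=8$ & 4.2 & $P_7>12$ & 0.041 & 34100 & 43690\\
$s=9,10$ & 4.2 & $P_{s-1}>24$ & 0.041 & 34100 & 174762\\
$s\ge11$ & $3\sqrt2$ & Corollary \ref{cor} & 0.01 & 1210000 & 2796202
\end{tabular}
\end{center}

\noindent For checking (b), the values of $h$ at $0.2$, $0.146$, $0.1$, $0.067$, $0.041$, $0.01$ are $2.502$, $2.847$, $3.251$, $3.669$, $4.173$, $5.600$ to three decimals, and the minimum in (b) is always its first term. Again every row is contradictory. \eop

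Only the three cubic graphs of Section 2 remain.

\case{$G$ is Tutte's 8-cage.}

Each $X_i$ contains a cycle, so $x_i\ge8$. Inequality (\ref{exp}) with $\gamma=6/5$ gives $e_i\ge8$. As there are $45$ edges and $30$ vertices, $N=5$. Each bipartition class occupies $15$ of the $16$ vertices of $Q_5$ of one parity, so it has $7$ or $8$ vertices in $X_i$. Hence $\omega_1+\omega_3+\omega_5=2\cdot56/15$. By Lemma \ref{mom},
\[
4e_i=\sum\lambda(6-\lambda)\omega_\lambda\ge5\cdot\frac{112}{15}>36 .
\]
So $e_i\ge10$ for all five directions, contrary to (\ref{sum}). \eop

The last two graphs have $\theta_1=\sqrt6$. Put $\delta=3-\sqrt6$. For a matching cut in either graph and any real $\alpha,\beta$, Lemma \ref{mom} gives
\begin{equation}\label{cubic}
\begin{split}
\sum(\lambda-\delta)&(\lambda^2-\alpha\lambda+\beta)\,\omega_\lambda\\
&\le\big(8-2\alpha+\beta+(\alpha-2)\delta\big)e-\beta\delta\,\frac{x(n-x)}n .
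\end{split}
\end{equation}
The graph induced on $X$ has $e$ vertices of degree $2$ and $x-e$ of degree $3$. In particular $x-e$ is even.

\case{$G$ is Tutte's 12-cage.}

Using the quadratic $(\lambda-5)^2$ in (\ref{cubic}), we get $x(126-x)\le159.34\,e$. Put $m=x-e$, and apply (A) to $X$, with $s=6$ and $\Lambda=2^{3m/(2x+m)}$. For $m=0,2,4,\dots,12$ it gives $x\ge12,17,21,24,27,30,32$ respectively. For $m\ge14$ it gives $x\ge35$, and then $e\ge21$ by the first inequality and parity. Together these facts show that $x\ge e\ge12$, and bound $x$ as follows.

\begin{center}
\begin{tabular}{c|ccccccccccccc}
$e$ &12&13&14&15&16&17&18&19&20&21&22&23&24\\ \hline
$x\le$ &12&13&14&17&18&21&24&27&32&37&40&45&50
\end{tabular}
\end{center}

\noindent Consequently $e\ge\psi(x)$, where $\psi$ is the increasing concave piecewise linear function on $[12,63]$ through the points
\[
(12,12),\quad(21,17),\quad(27,19),\quad(37,21),\quad(63,25).
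\]
We will show that $\sum\psi(x_i)>189$, which contradicts (\ref{sum}).

Order the coordinates so that $x_1\ge\dots\ge x_N$, and put $T_r=\sum_{i>r}x_i$. Thus $T_r$ is the total weight of the vertices in the last $N-r$ coordinates. We have three estimates.

\begin{itemize}
\item[(i)] Since $D=6$, by (B) at most $64$ vertices lie in a $7$-dimensional subcube, and at most $93$ in an $8$-dimensional one. So $N\ge9$, $T_7\ge62$ and $T_8\ge33$.
\item[(ii)] At most $2^r\binom{N-r}j$ vertices have weight $j$ in the last $N-r$ coordinates. Filling the smallest weights first gives a lower bound for $T_r$. For $r=0$ we do this separately for the $63$ vertices of each parity.
\item[(iii)] If $N=11$, then $T_4\ge128$. Indeed, at least $84$ edges have one of the last seven directions. Measure weight in these coordinates. At most $16$ vertices have weight $0$, and they meet at most $48$ of the edges. A vertex of weight $j\ge2$ is the heavier end of at most $j\le2(j-1)$ of them. So the sum of $j-1$ over these vertices is at least $18$, and $T_4\ge110+18$.
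\end{itemize}

If $N\ge13$, then (ii) gives $T_0\ge313-2N$. By concavity $\psi(x)\ge12+\frac{13}{51}(x-12)$, so
\[
\sum\psi(x_i)\ge12N+\tfrac{13}{51}(313-14N)>189 .
\]
For $9\le N\le12$, estimates (i)--(iii) and $x_1\ge\dots\ge x_N\ge12$ give $T_r\ge t_r$ for the following numbers $t_r$. Here $t_N=0$ and $y_i=t_{i-1}-t_i$.

\begin{center}
\begin{tabular}{clc}
$N$ & $t_0,t_1,\dots,t_{N-1}$ & $\sum\psi(y_i)>$\\ \hline
9 & 347, 284, 231, 198, 165, 132, 99, 66, 33 & 189.8\\
10 & 327, 264, 212, 180, 125, 104, 83, 62, 33, 12 & 191.4\\
11 & 305, 242, 208, 172, 128, 94, 78, 62, 36, 24, 12 & 191.7\\
12 & 289, 226, 204, 164, 110, 94, 74, 62, 48, 36, 24, 12 & 191.1
\end{tabular}
\end{center}

\noindent Choose slopes $0\le\sigma_1\le\dots\le\sigma_N$ of supporting lines of $\psi$ at $x_1,\dots,x_N$, and put $\sigma_0=0$. Then
\[
\sum_i\big(\psi(x_i)-\psi(y_i)\big)\ge\sum_i\sigma_i(x_i-y_i)=\sum_{r=0}^{N-1}(\sigma_{r+1}-\sigma_r)(T_r-t_r)\ge0 ,
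\]
as required. \eop

\case{$G$ is the Foster graph, and is induced in $Q_N$.}

No eigenvalue of $L$ lies strictly between $4$ and $5$. So we may use the quadratic $(\lambda-4)(\lambda-5)$ in (\ref{cubic}), which gives
\begin{equation}\label{fos}
x(90-x)\le113.25\,e .
\end{equation}
We claim that every $X=X_i$ satisfies
\begin{equation}\label{claim}
e\ge15\quad\mbox{and}\quad x\le5e-50 .
\end{equation}
Two adjacent vertices of $X$ cannot both have an edge of direction $i$, since $G$ is induced and has no quadrangle. So the graph on $X$ arises from a cubic graph of girth at least $5$ by subdividing $e$ edges once each. If this cubic graph is the Petersen graph, then every edge lies in a pentagon and must be subdivided, and $(x,e)=(25,15)$. Otherwise $x\ge e+12$, and (\ref{fos}) gives $e\ge16$. For $e=16$ and $17$ it gives $x\le30$ and $x\le35$, and for $e\ge19$ the claim is trivial.

It remains to exclude $e=18$ with $x\ge42$. The Foster graph is an antipodal $3$-cover of Tutte's 8-cage \cite[Section 13.2]{BCN}. On the functions which are constant on each of the $30$ fibers, $L$ has eigenvalues $0,1,3,5,6$. The component of $f$ orthogonal to these functions has squared norm at most $30\cdot\frac23$. Hence $\omega_1+\omega_3+\omega_5+\omega_6\ge22.4-20=2.4$. Now use $(\lambda-4.2)^2$ in (\ref{cubic}). The left side is at least $2.8\cdot2.4>6$, and the right side is less than $5.1$. This proves (\ref{claim}).

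By (\ref{sum}) and (\ref{claim}) we have $7\le N\le9$, and the total weight $T=\sum x_i$ of the vertices is at most $675-50N$. If $N=7$, then $90\cdot4$ edges of $Q_7$ join $G$ to the other $38$ vertices, which is impossible. So $N=8$ and $T\le275$, or $N=9$ and $T\le225$.

Let $n_j$ be the number of vertices of weight $j$, and put $M=n_1+n_2+n_3$. There are $3(n_2-n_1+n_0)$ edges of $G$ between weights $2$ and $3$. Because $G$ is induced, this number is at least $(N-2)n_2+3n_3-3\binom N3$. Thus
\[
(N-5)n_2+3(n_1+n_3)\le3\binom N3+3n_0 .
\]
For $N=8$ this says $M\le56+n_0$. For $N=9$, together with $n_1+n_3\le45$, it gives $M\le74+n_0$. There are $45$ vertices of each parity, so
\[
T\ge(180-2n_2-4n_0)+(225-2n_3-4n_1)=405-2M-2n_1-4n_0 .
\]
We have $n_1\le N$, and $n_1=3$ if $n_0=1$. Therefore $T\ge277$ for $N=8$ and $T\ge239$ for $N=9$. This contradiction completes the proof of Theorem \ref{main}. \eop

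\section{Consequences}

Even cycles, hypercubes and doubled Odd graphs all have isometric embeddings in hypercubes. Theorem \ref{main} therefore gives the following.

\begin{proposition}
A distance-regular graph is isomorphic to an induced subgraph of a hypercube if and only if it is isomorphic to an isometric subgraph of a hypercube. For distance-regular graphs other than the Foster graph, the word ``induced'' may be omitted.
\end{proposition}

For large valency much less than an embedding is already impossible. By Lemma \ref{mom}, a single matching cut forces $\theta_1\ge k-2$. The estimate in Case \ref{big} did not involve the hypercube, so we have the next statement.

\begin{proposition}
A bipartite distance-regular graph of valency at least $9$ and girth at least $8$ remains connected when the edges of any matching are removed.
\end{proposition}

We end with the question left open. Inequality (\ref{fos}) holds for every matching cut of the Foster graph. Such a cut has $e=x\ge10$, or else $x\ge14$ by (A), and then (\ref{fos}) gives $e\ge10$ again. An embedding of the Foster graph can thus use at most $13$ directions. For arbitrary subgraphs, Weichsel's conjecture is therefore equivalent to the single finite assertion that the Foster graph is not a subgraph of $Q_{13}$. We expect this assertion to be true, but we have not verified it.

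\end{document}
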